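\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\T}{\top}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\pleq}{\preccurlyeq}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\tr}{tr}

\title{A Dichotomy for Scalable Parallel Sampling\\ of Gaussian Graphical Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheng, Cheng, Liu, Peng and Teng asked which Markov random fields can be sampled in nearly-linear work and polylogarithmic depth. We answer this question for Gaussian fields with scalar spins, and for three broad types of Gaussian fields with vector spins, in the form of a dichotomy.

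Take any set of factors of bounded size, add the SDDM factors, and close it under products, tempering, marginalization and limits. Exactly one of two things happens. Either the resulting class contains a factor expressing $x=y+z$, and sampling from it is as hard as solving arbitrary sparse linear systems. Or, after one fixed change of basis of the spins, every precision matrix in the class is within a constant spectral factor of a block H-matrix. In the second case we sample in nearly-linear work and polylogarithmic depth, using one univariate Gaussian per coordinate. The sampler reads the precision matrix and does not need its factors or the approximating H-matrix.
\end{abstract}

\section{Introduction}

Drawing a sample from a Markov random field is a basic step in statistical inference. For large models, one wants the total work to be close to the size of the model, and the longest chain of dependent operations to be polylogarithmic. We call such a sampler \emph{scalable}. Cheng, Cheng, Liu, Peng and Teng \cite{CCLPT} gave a scalable sampler for Gaussian fields whose precision matrix is symmetric diagonally dominant (SDD). They presented it as a step toward what they called the holy grail of parallel sampling:
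\begin{quote}
{\em Can the Markov random fields that have scalable samplers be characterized?}
\end{quote}

Work on this question has mostly produced sufficient conditions; see \cite{LY,MY} for discrete models. For Gaussian models the problem is tied to linear systems, and the known results form two lists.

The first list contains the matrices with nearly-linear time solvers. These include SDD matrices \cite{ST,PS}, symmetric H-matrices \cite{DS,AJSS}, and connection Laplacians \cite{KLPSS}. Positive semidefinite H-matrices are the sums of squares of linear forms in two variables \cite{BCPT}. Statisticians know them as walk-summable models \cite{MJW}, and they appear in the analysis of Hogwild Gibbs sampling \cite{JSW}.

The second list begins with Kyng and Zhang \cite{KZ}. They showed that two-commodity Laplacians, truss stiffness matrices and total variation matrices are as hard as general sparse systems. Laplacians of simplicial complexes \cite{DKPZ} and Maxwell's equations \cite{Aug} were added later. For general $n\times n$ systems with $m$ nonzeros, the running time of conjugate gradients is $O(mn)$, and a comparable bit complexity was obtained only recently \cite{Kel}. No nearly-linear time algorithm is known.

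Each entry on these lists was established by its own argument. This leaves open whether there are tractable Gaussian models of a new kind, or models of intermediate difficulty.

\subsection{Our Contributions}

We consider classes of Gaussian fields with spins in $\R^d$ that are generated by an arbitrary, possibly infinite, set of factors of bounded size. We show that there are neither new tractable classes nor intermediate ones in each of the following settings:
\begin{itemize}
\item {\bf Scalar spins}: $d=1$, with no further assumption. This is the setting of \cite{CCLPT}.
\item {\bf Rotation-invariant classes}: any $d$, and the class contains the connection Laplacians.
\item {\bf Intrinsic factors}: any $d$, and no generating factor constrains a single spin on its own. This covers difference priors \cite{RH}, matrix-weighted Laplacians, trusses, and invertible vector autoregressions on graphs.
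\item {\bf Intrinsic factors with observations}: the same, together with all one-site factors.
\end{itemize}
In each setting, Theorem~\ref{thm:main} gives the following alternative.
\begin{quote}
A class that can express the constraint $x=y+z$ is as hard as general sparse linear systems. A class that cannot is spectrally equivalent to a class of block H-matrices, and has a scalable sampler.
\end{quote}
If general sparse systems have no scalable solver, this is an exact characterization. For scalar spins it says that the walk-summable models, up to constant spectral factors, are the whole answer.

The main step is a structure theorem. It turns the absence of addition into one inequality on three sites, and recovers from that inequality a basis in which every interaction is a scaled rotation. The approach is modeled on constraint satisfaction, where expressing linear equations is the only obstruction to local consistency methods \cite{FV,BK}. Our reduction to pairwise factors and our use of distributive congruence lattices are quantitative versions of ideas of Baker and Pixley \cite{BP}. Closing a class under limits follows \cite{BDGJM}, and the hardness reduction follows the outline of \cite{KZ}.

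A member of a tractable class is only \emph{close} to an H-matrix that we are not given. For matrices close to an unknown Laplacian, Jambulapati et al.\ \cite{JLMSST} gave a solver running in time $\tO(n^2)$. We need nearly-linear work, polylogarithmic depth and vector spins, and we obtain them from a form of adaptive multigrid \cite{aSA,BAMG,DV}.

The question of \cite{CCLPT} is not settled in full. We do not treat non-Gaussian fields. For $d\ge2$ and classes outside the settings above, we prove the hardness half of the dichotomy but not the algorithmic half. Hardness is always a statement about the closed class, including its marginals and limits.

\section{Background and Notation}

Let $V=\R^d$. A \emph{form} is a positive semidefinite quadratic form $Q$ in finitely many variables $x_u\in V$, the \emph{spins} at the \emph{sites} $u$. We identify $Q$ with its matrix and write $\|x\|_Q=Q(x)^{1/2}$. A positive definite $Q$ and a vector $h$ define the Gaussian field with density proportional to $\exp(-Q(x)/2+h^\T x)$. Multiplying densities adds their forms. Marginalizing a site minimizes the form over its spin. A form is \emph{intrinsic} if its kernel projects onto $V$ at every site.

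\begin{definition}[Class]
Let $\Gamma$ be a set of forms, each on at most $k$ sites. The \emph{class} $\cF=\langle\Gamma\rangle$ is the smallest set of forms that contains $\Gamma$, $|x|^2$ and $|x-y|^2$, and is closed under
\begin{enumerate}
\item nonnegative linear combinations, with arguments assigned to sites arbitrarily (repeats allowed);
\item minimization over the spin at a site;
\item limits.
\end{enumerate}
A subspace of $V^j$ is \emph{definable} if it is the kernel of a member of $\cF$.
\end{definition}

\begin{fact}\label{fact:ops}
\begin{enumerate}
\item[a.] Let $P,Q\in\cF$, and suppose that for every $x$ there is $y$ with $P(x,y)=0$. Then the form $x\mapsto\min\{Q(x,y):P(x,y)=0\}$ is in $\cF$. In particular, sites may be pinned to zero.
\item[b.] If $R$ is definable then $\dist^2(\cdot,R)\in\cF$. Definable subspaces are closed under intersections, projections onto subsets of sites, and limits.
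\end{enumerate}
\end{fact}
\begin{proof}
The form in (a) is the limit of $\min_y(Q+tP)$ as $t\to\infty$. Applying (a) to $|x-y|^2$ with $y\in R$ gives $\dist^2(x,R)$. The three closure properties then follow from the three operations.
\end{proof}

\begin{definition}[Adder]
A class \emph{has an adder} if, for some subspaces $W\subsetneq U\subseteq V$, the subspace
\[
R_{U,W}=\{(x,y,z)\in U^3: x-y-z\in W\}
\]
is definable.
\end{definition}

A \emph{splitting} is a linear isomorphism $V\cong\bigoplus_i\R^{d_i}$, applied at every site. The resulting components of the spins are called \emph{blocks}.

\begin{definition}[Block H-form]
A \emph{block H-form} is a form
\[
H(x)=\sum_u P_u(x_u)+\sum_{e=(u,v)}|a_ex_u-b_eO_ex_v|^2 .
\]
Here $u$ and $v$ range over blocks, the $P_u$ are arbitrary forms, $a_e,b_e>0$, and each $O_e$ is an orthogonal matrix. The terms of the second sum are called \emph{edges}. A form $Q$ is \emph{$\omega$-close} if $H\pleq Q\pleq\omega H$ for some block H-form $H$.
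\end{definition}

For $d=1$ these are the positive semidefinite H-matrices. The next lemma is proved in Appendix~\ref{app:closed}.

\begin{lemma}\label{lem:closed}
For a fixed splitting and a fixed $\omega$, the $\omega$-close forms are closed under the three operations that define a class.
\end{lemma}

We treat the class, and hence $d$ and $k$, as fixed. The notations $\lesssim$ and $\asymp$ and the letters $C,c$ stand for positive constants that depend only on the class. As in \cite{CCLPT}, we count arithmetic operations on real numbers.

A \emph{sampler} for $\cF$ receives a positive definite $Q\in\cF$ with $m$ nonzero entries, a vector $h$, a number $\kappa$ bounding both the condition number of $Q$ and $h^\T Q^{-1}h$, and $\epsilon>0$. Its output must be within total variation distance $\epsilon$ of $\mathcal N(Q^{-1}h,Q^{-1})$. It is \emph{scalable} if it has work $\tO(m)$ and depth $\tO(1)$, where $\tO$ hides factors polylogarithmic in $m\kappa/\epsilon$.

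A \emph{general solver} receives an invertible integer matrix $A$ with $m$ nonzero entries, a vector $b$, and a number $\kappa\ge m$ bounding the entries of $A$ and $\|A^{-1}\|$. With probability $2/3$ it returns $x$ with $|x-A^{-1}b|\le|b|/\kappa$. It is \emph{scalable} if it has work $\tO(m)$ and depth $\tO(1)$.

\section{Overview}

An adder has a property that no sum of pairwise factors has. A change at one site can be cancelled by a change at the second site alone, and also by a change at the third site alone. To measure this, let $\alpha(\cF)\in[0,\infty]$ be the least constant such that
\begin{equation}\label{eq:alpha}
Q(\delta_1)\le\alpha\,\bigl(Q(\delta_1-\delta_2)+Q(\delta_1-\delta_3)\bigr)
\end{equation}
for all three-site $Q\in\cF$ and all configurations $\delta_i$ supported on site $i$. By pinning, \eqref{eq:alpha} holds for any three sites of any member.

The following two statements hold for every class. They are proved in Section~\ref{sec:adders} and Appendix~\ref{app:hard}.

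\begin{lemma}[Three-Site Criterion]\label{lem:alpha}
A class has an adder if and only if $\alpha(\cF)=\infty$.
\end{lemma}

\begin{theorem}[Hardness]\label{thm:hard}
Suppose $\cF$ has an adder. Then a sampler for $\cF$ with work $\tO(m^a)$ gives a general solver with work $\tO(m^a)$, and a scalable sampler gives a scalable general solver.
\end{theorem}

The central result, proved in Section~\ref{sec:structure}, describes the classes with $\alpha<\infty$.

\begin{theorem}[Structure]\label{thm:structure}
Let $\cF=\langle\Gamma\rangle$ satisfy one of the following conditions:
\begin{enumerate}
\item[(S)] $d=1$;
\item[(R)] $\cF$ contains $|x-Oy|^2$ for every orthogonal matrix $O$;
\item[(I)] every form in $\Gamma$ is intrinsic;
\item[(O)] $\Gamma$ consists of intrinsic forms and all one-site forms.
\end{enumerate}
If $\alpha(\cF)<\infty$, then there are a splitting and a constant $\omega$ such that every member of $\cF$, on any number of sites, is $\omega$-close.
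\end{theorem}

In Section~\ref{sec:algorithm} we factor the inverse of any $\omega$-close matrix without knowing the approximating form.

\begin{theorem}[Sparse Inverse Factor]\label{thm:factor}
Let $Q$ be an $N\times N$ positive definite $\omega$-close matrix with $m$ nonzeros and condition number at most $\kappa$. Given $Q$, its partition into blocks, $\omega$ and $\kappa$, we can compute with probability $1-\epsilon$ a matrix $Z$ with $\tO(\omega^2)$ nonzeros per row such that
\[
\tfrac14Q^{-1}\pleq ZZ^\T\pleq T\,Q^{-1},\qquad T=\tO(\omega^2).
\]
This takes work $\tO(m\poly(\omega))$ and depth $\tO(\poly(\omega))$. Within the same bounds we can sample from $\mathcal N(Q^{-1}h,Q^{-1})$. After preprocessing, each sample uses $N$ standard Gaussians.
\end{theorem}

\begin{theorem}[Dichotomy]\label{thm:main}
Let $\cF$ satisfy (S), (R), (I) or (O). Then exactly one of the following holds.
\begin{enumerate}
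\item For some splitting and some $\omega$, all members of $\cF$ are $\omega$-close. In this case $\cF$ has a scalable sampler.
\item $\cF$ has an adder. In this case a scalable sampler for $\cF$ would give a scalable general solver.
\end{enumerate}
\end{theorem}
\begin{proof}
If there is no adder, Lemma~\ref{lem:alpha} and Theorem~\ref{thm:structure} give the splitting. Changing coordinates by it multiplies $m$ and $\kappa$ by constants, so Theorem~\ref{thm:factor} gives the sampler. If there is an adder, Theorem~\ref{thm:hard} applies.

The cases exclude each other. A term of a block H-form involves at most two sites, so its value at $\delta_1$ is zero or equals its value at $\delta_1-\delta_2$ or at $\delta_1-\delta_3$. Hence $\alpha\le\omega$ in the first case.
\end{proof}

The criterion is easy to apply, as two examples show.

First, let $\Gamma$ be a finite set of matrix-weighted Laplacian edges $K_i(x-y)$. The class is in the first case exactly when the kernels of the $K_i$ generate a distributive lattice. Necessity is shown in Section~\ref{sec:intrinsic}, and sufficiency holds because such a lattice consists of coordinate subspaces in a common basis. The two-commodity Laplacian of \cite{KZ} has three lines in a plane, which is the smallest non-distributive example.

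Second, let $\Gamma=\{|y-Ax|^2\}$ with $A$ invertible. The class is in the first case exactly when $A$ is diagonalizable over $\mathbb C$. If it is, the real block-diagonal form of $A$ gives the splitting. Conversely, if the graph of $A$ is the kernel of a block H-form, then $A$ permutes the blocks by scaled isometries. Some power of $A$ is then diagonalizable, and hence so is $A$.

\section{Adders and the Three-Site Inequality}\label{sec:adders}

\begin{proof}[Proof of Lemma~\ref{lem:alpha}]
If $R_{U,W}$ is definable and $v\in U\setminus W$, then $(v,v,0)$ and $(v,0,v)$ lie in $R_{U,W}$ and $(v,0,0)$ does not. So $\alpha=\infty$.

Conversely, suppose $\alpha=\infty$. There is a sequence of members $Q$ and configurations $\delta_1=(v,0,0)$, $\delta_2$, $\delta_3$ with $Q(\delta_1)=1$ and $Q(\delta_1-\delta_2)+Q(\delta_1-\delta_3)\to0$. We suppress the index of the sequence. The forms may degenerate, so we must choose the right scale before taking a limit. Put
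\[
q(x)=Q(x,0,0),\qquad G(x,y,z)=\min_{s,t}\ Q(x,s,t)+Q(y,s,0)+Q(z,0,t).
\]
Then $G\in\cF$ and $G(x,y,z)\ge q(x-y-z)/3$. The form $\phi(x)=G(x,x,0)+G(x,0,x)$ satisfies $\phi\pleq4q$ and $\phi(v)\to0$.

Write $v=\sum_iv_i$ in an orthogonal eigenbasis of $q$, with eigenvalues $\lambda_1\le\dots\le\lambda_d$. Along a subsequence each $q(v_i)$ converges, and these numbers sum to $1$. Let $i_0$ be the first index with a positive limit. Put $\lambda=\lambda_{i_0}$ and $v'=\sum_{i\ge i_0}v_i$. Since $q(v-v')\to0$, we have $\phi(v')\to0$. Also $\lambda|v'|^2\ge q(v_{i_0})$ is bounded below. So the unit vector $w=v'/|v'|$ satisfies $\phi(w)/\lambda\to0$.

The members $\widehat G(p)=\min_{p'}|p-p'|^2+G(p')/\lambda$ are bounded by $|p|^2$. They satisfy $\widehat G(w,w,0)\to0$ and $\widehat G(w,0,w)\to0$. As $w$ lies in the eigenspaces of $q$ with eigenvalue at least $\lambda$,
\[
\widehat G(w,0,0)\ge\tfrac13\min_x\bigl(|w-x|^2+q(x)/\lambda\bigr)\ge\tfrac16 .
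\]
Pass to a subsequence along which $\widehat G$ and $w$ converge. The kernel $R$ of the limit is definable, and contains $(w,w,0)$ and $(w,0,w)$ but not $(w,0,0)$.

Let $U=\{x:(x,x,0),(x,0,x)\in R\}$, which is definable, and let $W=\{x\in U:(x,0,0)\in R\}$. Then $w\in U\setminus W$. Subtracting $(y,y,0)+(z,0,z)$ from $(x,y,z)\in U^3$ shows that $R\cap U^3=R_{U,W}$.
\end{proof}

From now until the end of Section~\ref{sec:structure}, assume $\alpha=\alpha(\cF)<\infty$.

\begin{lemma}[Reduction to Pairs]\label{lem:pairs}
Let $Q\in\cF$ have at least three sites, and let $Q^{(i)}$ be obtained by minimizing over site $i$. Then
\[
\tfrac13\sum_{i=1}^3Q^{(i)}\pleq Q\pleq(4\alpha+1)\sum_{i=1}^3Q^{(i)} .
\]
Consequently every generator is equivalent, up to a constant depending on $\alpha$ and $k$, to a sum of its marginals on at most two sites.
\end{lemma}
\begin{proof}
The first inequality is immediate. For the second, fix $x$ and choose $\delta_i$ supported on site $i$ with $Q(x-\delta_i)=Q^{(i)}(x)=:\eta_i^2$. Then $\|\delta_1-\delta_i\|_Q\le\eta_1+\eta_i$, so \eqref{eq:alpha} gives $Q(\delta_1)\le4\alpha\sum_i\eta_i^2$. Optimality of $\delta_1$ gives $Q(x)=\eta_1^2+Q(\delta_1)$. The last claim follows by induction on the number of sites.
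\end{proof}

\section{The Structure of Classes without Adders}\label{sec:structure}

By Lemma~\ref{lem:closed}, Theorem~\ref{thm:structure} needs to be proved only for $\Gamma$, $|x|^2$ and $|x-y|^2$. By Lemma~\ref{lem:pairs}, it suffices to treat forms on at most two sites, with a uniform constant. A form in two scalar variables is a sum of squares of linear forms in two variables, so case (S) is done. The next three subsections treat (R), (I) and (O).

\subsection{Rotation-Invariant Classes}

Assume (R). We use the trivial splitting. By Fact~\ref{fact:ops}, we may rotate any argument of a member. The class contains all one-site forms, because $|x-Ox|^2=4\langle\xi,x\rangle^2$ when $O$ is the reflection along a unit vector $\xi$. So we may also restrict a minimized site to any subspace.

Our first lemma says that a two-site factor can transmit only those directions in which it is least stiff.

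\begin{lemma}\label{lem:soft}
There is $c_0>0$ with the following property. Let $B\in\cF$ have two sites, and suppose $B(x,0)>0$ and $B(x,y)\le c_0B(x,0)$. Then for all $z\neq0$,
\[
B(z,0)/|z|^2\ge c_0\,B(x,0)/|x|^2 .
\]
\end{lemma}
\begin{proof}
Suppose not, and let $\beta=\sqrt{c_0}\le1/50$. Normalize so that $|x|=|z|=1$ and $\|(x,0)\|_B=1$. Then $\|(x,y)\|_B$ and $\|(z,0)\|_B$ are at most $\beta$. Replace $x$ by $x-\langle x,z\rangle z$ and normalize again. Now $x\perp z$, and the two small norms are at most $4\beta$.

Let $E$ be the span of $x$ and $z$. For $v\in E$ and $t\in\R$ we have
\[
(v,ty)=(\langle v,x\rangle-t)(x,0)+t(x,y)+\langle v,z\rangle(z,0).
\]
So $\|(v,ty)\|_B$ differs from $|\langle v,x\rangle-t|$ by at most $4\beta(|t|+|v|)$.

Let $O$ rotate $E$ by $2\pi/3$, and consider the member
\[
Q(w_1,w_2,w_3)=\min_{v\in E}\sum_{i=1}^3B(O^iv,w_i).
\]
The vector $a(v)=(\langle O^iv,x\rangle)_{i\le3}$ ranges over the vectors in $\R^3$ with sum zero, and $|v|\le|a(v)|$. For $w_i=t_iy$, the square root of the sum above therefore differs from $|a(v)-t|$ by at most $11\beta|t|+7\beta|a(v)-t|$.

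For $t=(1,0,0)$ we always have $|a(v)-t|\ge1/\sqrt3$, so $Q(y,0,0)\ge1/16$. For $t=(1,-1,0)$ or $(1,0,-1)$ we can take $a(v)=t$. So $Q(y,-y,0)$ and $Q(y,0,-y)$ are at most $256c_0$. This contradicts \eqref{eq:alpha} when $c_0$ is small.
\end{proof}

Next we show that the transmitted map is conformal, up to an error comparable to the loss of the factor. Otherwise a chain of copies would amplify the distortion.

\begin{lemma}\label{lem:pump}
There is $\eta_0>0$ with the following property. Let $B\in\cF$ be positive definite on two sites. Let $E\subseteq V$ be a plane and $g:E\to V$ a linear map with $B(x,gx)\le\eta^2B(x,0)$ for all $x\in E$, where $\eta\le\eta_0$. Then the singular values $s_1\ge s_2$ of $g$ satisfy $s_1\le(1+C\eta)s_2$.
\end{lemma}
\begin{proof}
The map $g$ is injective. After rotating the second argument, we may assume $ge_i=s_ie_i$ for an orthonormal basis $e_1,e_2$ of $E$. Scale $B$ so that the least eigenvalue of $B(\cdot,0)$ is $1$. With $\eta_0^2\le c_0$, Lemma~\ref{lem:soft} gives $|x|\le\|(x,0)\|_B\le C|x|$ on $E$. Writing $(x,y)=(x-g^{-1}y,0)+(g^{-1}y,y)$, we get for $x,y\in E$
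\begin{equation}\label{eq:link}
|x-g^{-1}y|-C\eta|g^{-1}y|\le\|(x,y)\|_B\le C|x-g^{-1}y|+C\eta|g^{-1}y| .
\end{equation}

Let $\theta>0$ be a small constant and take $\eta_0\le\theta/2$. Choose an even integer $L\in[\theta/\eta,2\theta/\eta]$, and define the member
\[
B'(x_0,x_L)=\min_{x_1,\dots,x_{L-1}\in E}\ \sum_{j<L}s_1^{-2j}B(x_j,x_{j+1}).
\]
Put $e^\gamma=s_1/s_2$, $x_j=s_1^ju_j$, $w_j=\mathrm{diag}(1,e^\gamma)u_{j+1}$ and $r_j=u_j-w_j$. For endpoints in $E$, \eqref{eq:link} shows that the square root of the sum lies between $\|r\|-C\eta\|w\|$ and $C\|r\|+C\eta\|w\|$. Here $\|r\|^2=\sum_j|r_j|^2$, and likewise for $w$. We make three estimates.

\begin{enumerate}
\item Taking $u_j=e_1$ for all $j$ gives $B'(e_1,s_1^Le_1)\le C\eta^2L\le C\theta^2/L$.
\item Suppose $u_0=e_1$ and $u_L=0$. The first coordinates of the $r_j$ sum to $1$, so $\|r\|^2\ge1/L$. In coordinates,
\[
w_{j,1}=\sum_{i>j}r_{i,1},\qquad w_{j,2}=e^{-\gamma}w_{j-1,2}-r_{j,2},\qquad w_{0,2}=-r_{0,2}.
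\]
Hence $|w_j|\le\sum_i|r_i|$ and $\|w\|\le L\|r\|$. For small $\theta$ this gives $B'(e_1,0)\ge1/(4L)$.
\item Taking $u_j=e^{-\gamma j}\min\{1,2(L-j)/L\}\,e_2$ gives $B'(e_2,0)\le C(e^{-\gamma L}+\theta^2)/L$.
\end{enumerate}
For small $\theta$, the first two estimates let us apply Lemma~\ref{lem:soft} to $B'$ with $x=e_1$ and $z=e_2$. This gives $C(e^{-\gamma L}+\theta^2)\ge c_0/4$. Decreasing $\theta$ once more, we get $\gamma L\le C$, and so $\gamma\le C\eta$.
\end{proof}

\begin{proposition}\label{prop:R}
Under (R), every two-site member is $C$-close.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:closed}, we may add a small multiple of $|x|^2+|y|^2$ and assume that the member $B$ is positive definite. Take its canonical correlation bases $x_i$ and $y_i$. For $x=\sum s_ix_i$ and $y=\sum t_iy_i$ we then have
\[
B(x,y)=\sum_i(s_i^2+t_i^2-2\rho_is_it_i),\qquad 1>\rho_1\ge\dots\ge\rho_d\ge0 .
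\]
Put $\eta_i^2=2(1-\rho_i)$ and $P=\sum_i\eta_i^2(s_i^2+t_i^2)$. The form $P$ is a sum of two one-site forms, and $B\asymp|s-t|^2+P$.

Let $p$ be the number of indices with $\eta_i\le\eta_0$. If $p=0$ then $B\asymp P$, so assume $p\ge1$. Let $E_i$ be the span of $x_1,\dots,x_i$, and define $gx_i=y_i$. On $E_i$ we have $B(x,gx)\le\eta_i^2B(x,0)$.

Let $a^2$ be the least eigenvalue of $B(\cdot,0)$, and let $b=a|x_1|/|y_1|$. By Lemma~\ref{lem:soft},
\[
a|x|\le|s|\ \text{ for all }x,\qquad |s|\lesssim a|x|\ \text{ for }x\in E_p .
\]
The same lemma at the second site shows that $b^2$ is comparable to the least eigenvalue of $B(0,\cdot)$. Hence $b|y|\lesssim|t|$ for all $y$.

The map $\hat g=(b/a)g$ preserves the length of $x_1$. For $i\le p$, apply Lemma~\ref{lem:pump} to the plane of the extreme singular vectors of $\hat g$ on $E_i$. It shows that all singular values of $\hat g$ on $E_i$ are $1\pm C\eta_i$.

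Let $e_1,\dots,e_p$ be orthonormal with $E_i=\mathrm{span}(e_1,\dots,e_i)$. Apply Gram--Schmidt to $\hat ge_1,\dots,\hat ge_p$ to get $f_1,\dots,f_p$, and let $O$ be orthogonal with $Oe_i=f_i$. In these bases $\hat g$ is triangular with positive diagonal, and its leading $i\times i$ block $S_i$ satisfies $\|S_i^\T S_i-I\|\lesssim\eta_i$. The Cholesky factor is a smooth function near $I$, so for small $\eta_0$ we get $\|S_i-I\|\lesssim\eta_i$. Therefore
\[
|aOx_i-by_i|\lesssim\eta_i\qquad(i\le p).
\]
The same bound holds for $i>p$, because there the left side is $O(1)$ and $\eta_i>\eta_0$.

Now write
\[
aOx-by=aO\sum_i(s_i-t_i)x_i+\sum_it_i(aOx_i-by_i).
\]
The second sum has norm $O(\sqrt P)$. The first has norm at most $|s-t|$. It also has norm at least $c|s-t|-C\sqrt P$, since the coordinates with $i>p$ contribute $O(\sqrt P)$. Thus $B\asymp|aOx-by|^2+P$.
\end{proof}

\subsection{Intrinsic Factors}\label{sec:intrinsic}

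Assume (I). Now the splitting has to be found. Let $\cC$ be the closed cone of forms $K$ on $V$ with $K(x-y)\in\cF$. It is closed under the parallel sum \cite{AD}
\[
(K:K')(x)=\min_yK(x-y)+K'(y).
\]
Call a subspace $W$ a \emph{congruence} if it is the kernel of some $K\in\cC$. Write $|x|_W=\dist(x,W)$. For a congruence $W$, Fact~\ref{fact:ops} shows that $\cC$ contains $|\cdot|_W^2$ and the forms $(K/W)(x)=\min_{w\in W}K(x-w)$. Sums and parallel sums show that the congruences are closed under $\cap$ and $+$.

Apply Lemma~\ref{lem:pairs} to $\min_v\sum_{i\le3}K_i(x_i-v)$ at the point $(x,0,0)$. This gives
\begin{equation}\label{eq:dist}
K_1:(K_2+K_3)\pleq C\,(K_1:K_2+K_1:K_3).
\end{equation}
By a limit, $K_2$ or $K_3$ may be replaced by the constraint of lying in a congruence. Comparing kernels in \eqref{eq:dist} shows that the lattice of congruences is distributive. It has finite length, so it is finite.

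A congruence $W\ne V$ is \emph{irreducible} if it is not the intersection of two larger congruences. In that case there is a least congruence $W^+\supsetneq W$, and we put $\mu_W=W^+/W$. The key lemma says that $\mu_W$ is always the weakest part of $V/W$.

\begin{lemma}\label{lem:weak}
Let $W$ be irreducible, and let $K\in\cC$ vanish on $W$. View $K$ as a form on $V/W$ with the norm $|\cdot|_W$. Then $K(a)\lesssim\lambda_{\min}(K)$ for every unit vector $a\in\mu_W$.
\end{lemma}
\begin{proof}
We work in $V/W$. If the claim fails, there is a sequence of forms $K$ with $\lambda_{\min}(K)\to0$ whose maximum on the unit sphere of $\mu_W$ is $K(a)=1$. Choose $\lambda\to0$ with $\lambda_{\min}(K)/\lambda\to0$.

The forms $(K/\lambda):|\cdot|_W^2$ are bounded, so a subsequence converges in $\cC$. The limit is singular on $V/W$. Its kernel is thus a congruence larger than $W$, and it contains $\mu_W$. Hence $a=a'+a''$ with $K(a')\to0$ and $|a''|\to0$.

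Choose $\tau\to\infty$ with $\tau|a''|^2\to0$. Apply \eqref{eq:dist} at $a''$, with $K_1=K$, $K_2=\tau|\cdot|_W^2$, and $K_3$ the constraint of lying in $W^+$. The right side is at most $C(\tau|a''|^2+K(a'))\to0$. So there are $b\in\mu_W$ with $K(a''-b)+\tau|b|^2\to0$. By the choice of $a$, we have $K(b)\le|b|^2\to0$. Therefore $K(a'')\to0$ and $K(a)\to0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:round}
Every $K\in\cC$ satisfies $K\asymp\sum_Wc_W|\cdot|_W^2$ for some $c_W\ge0$, where $W$ ranges over the irreducible congruences containing $\ker K$.
\end{lemma}
\begin{proof}
Use downward induction on $W_0=\ker K$. The case $W_0=V$ is trivial. If $W_0=W\cap W'$ for larger congruences $W$ and $W'$, then \eqref{eq:dist} gives $K\asymp K/W+K/W'$.

Otherwise $W_0$ is irreducible. Work in $V/W_0$ and let $\lambda=\lambda_{\min}(K)$. Given $x$, choose $b\in\mu_{W_0}$ minimizing $K(x-b)$. By Lemma~\ref{lem:weak},
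\[
K(b)\lesssim\lambda|b|^2\le2\lambda|x|^2+2K(x-b).
\]
Hence $K\asymp\lambda|\cdot|_{W_0}^2+K/W_0^+$. In both cases the induction hypothesis finishes the proof.
\end{proof}

A \emph{transport} is an isomorphism $g:V/W\to V/W'$ between quotients by congruences whose graph, as a subspace of $V^2$, is definable. Transports are closed under inverses and composition. If $K\in\cC$ vanishes on $W'$, then $K\circ g\in\cC$ by Fact~\ref{fact:ops}. So $g$ is an order-preserving bijection from the congruences above $W$ to those above $W'$, and it induces transports between the corresponding quotients. In particular, if $W$ is irreducible then so is $W'$, and $g\mu_W=\mu_{W'}$.

\begin{lemma}\label{lem:metric}
The spaces $V/W$, for $W$ irreducible, have inner products in which every transport between them is a scaled isometry.
\end{lemma}
\begin{proof}
Let $g$ be a transport from $V/W$ to itself, and write $\mu=\mu_W$. Apply Lemma~\ref{lem:weak} to $|gx|_W^2$ and to $|g^{-1}x|_W^2$. This gives
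\[
1\le\|g|_\mu\|\,\|g^{-1}|_\mu\|\lesssim\sigma_{\min}(g)/\sigma_{\max}(g).
\]
So the self-transports, normalized to have determinant $\pm1$, form a bounded group. Averaging over its compact closure gives an invariant inner product. Do this for one $W$ in each equivalence class under transports, and carry the inner product to the other members of the class.
\end{proof}

For irreducible $W$, let $\pi_W:V\to V/W\to\mu_W$ be the quotient map followed by the orthogonal projection in this inner product.

\begin{lemma}\label{lem:split}
The map $x\mapsto(\pi_Wx)_W$ is an isomorphism from $V$ to $\bigoplus_W\mu_W$. For every congruence $W_0$ we have $|x|_{W_0}^2\asymp\sum_{W\supseteq W_0}|\pi_Wx|^2$.
\end{lemma}
\begin{proof}
Let $x\notin W_0$, and take a maximal congruence $W\supseteq W_0$ that does not contain $x$. It is irreducible and $x\in W^+$, so $\pi_Wx\neq0$. Thus the two forms in the second claim have the same kernel. There are finitely many $W_0$, so the claim follows. Taking $W_0=0$ gives injectivity.

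For surjectivity, list the irreducibles $W_1,W_2,\dots$ in order of decreasing dimension. Let $X_j=W_1\cap\dots\cap W_j$ and $X_0=V$. By distributivity, an irreducible congruence that contains an intersection of congruences contains one of them. Hence $X_{j-1}\not\subseteq W_j$, and so $X_{j-1}+W_j\supseteq W_j^+$. This gives $\dim(X_{j-1}/X_j)\ge\dim\mu_{W_j}$. Summing over $j$ gives $d\ge\sum_j\dim\mu_{W_j}$.
\end{proof}

This isomorphism is our splitting.

\begin{proposition}\label{prop:I}
In this splitting, every intrinsic two-site member $B$ is $C$-close.
\end{proposition}
\begin{proof}
The kernel of $B$ projects onto both sites, so it is the graph of an isomorphism $g:V/W\to V/W'$ for some subspaces $W,W'$. Thus $B(x,y)=K(y-gx)$, where $K=B(0,\cdot)$. We have
\[
K(y-y')=\min\{B(x,y):B(x,y')=0\},
\]
so $K\in\cC$ and $W'$ is a congruence. By symmetry so is $W$, and $g$ is a transport.

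By Lemmas~\ref{lem:round} and~\ref{lem:split}, $B$ is equivalent to a nonnegative combination of the forms $|\pi_X(y-gx)|^2$ over irreducible $X\supseteq W'$. Let $X'$ be the congruence corresponding to $X$ under $g$. The induced transport $g_X:V/X'\to V/X$ is a scaled isometry that takes $\mu_{X'}$ to $\mu_X$. So it commutes with the orthogonal projections, and
\[
|\pi_X(y-gx)|^2=|\pi_Xy-g_X\pi_{X'}x|^2 .
\]
This is an edge between two blocks.
\end{proof}

Marginals of intrinsic forms are intrinsic, $|x-y|^2$ is intrinsic, and $|x|^2\asymp\sum_W|\pi_Wx|^2$. This proves case (I).

\subsection{Intrinsic Factors with Observations}

Assume (O), and apply case (I) to the subclass generated by the intrinsic forms. If the splitting has a single block, or if $d\le2$, then every one-site form is a block H-form and we are done.

Otherwise $d\ge3$, and there is a congruence $W$ with $0\ne W\ne V$. We show that this contradicts $\alpha<\infty$. Every subspace of $V$ is now definable. In each case below we choose a plane $E$ and pairwise independent vectors $\xi_1,\xi_2,\xi_3\in E$ with sum zero.

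Suppose $\dim W^\perp\ge2$. Take $E\subseteq W^\perp$ and $0\neq w\in W$. Require $x_i\in\{v/t+\langle\xi_i,v\rangle w:v\in E\}$ for $i\le3$, and require $x_1-x_2,\ x_1-x_3\in W$. As $t\to\infty$, this definable subspace converges to
\[
\{(t_1w,t_2w,t_3w):t_1+t_2+t_3=0\},
\]
which violates \eqref{eq:alpha}.

Suppose $\dim W\ge2$. Take $E\subseteq W$ and $0\neq w\in W^\perp$. Require $x,x'\in\{v+\langle\xi_i,v\rangle w/t:v\in E\}$ and $x-x'\in W$. As $t\to\infty$, this converges to $\{(x,x')\in E^2:\langle\xi_i,x-x'\rangle=0\}$. Join one minimized site to three sites by these three relations. This defines $\{x\in E^3:\sum_i\langle\xi_i,x_i\rangle=0\}$, which again violates \eqref{eq:alpha}.

This completes the proof of Theorem~\ref{thm:structure}.

\section{Sparse Inverse Factors: Construction and Analysis}\label{sec:algorithm}

We now prove Theorem~\ref{thm:factor}. Let $H\pleq Q\pleq\omega H$, where $H$ is a block H-form that is used only in the analysis. Divide $Q$ by its trace and multiply $\kappa$ by $N$, so that $I/\kappa\pleq Q\pleq I$. For a matrix $F$ with $N$ rows, let $F_u$ be its rows in block $u$. Write $Q(F)=\tr(F^\T QF)$, and let $\|F\|$ be the Frobenius norm.

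As in adaptive multigrid \cite{aSA,BAMG,DV}, we run the current solver on random vectors and build new correction spaces from the errors that survive. We analyze the process with subspace correction estimates \cite{Xu} and a Frobenius-norm potential like that of the cut-matching game \cite{KRV}. Localizing by cutoffs in a normalized embedding is an idea from higher-order Cheeger inequalities \cite{LOT}.

\subsection{The Construction}

Let $r=\Theta(d+\log(N\kappa\omega/\epsilon))$, $D=r^2$ and $J=\lceil\log_2\kappa\rceil$.

We first define cutoffs on $\R^D$ at a scale $s$, using the shifts of Chan \cite{Chan}. Take the grid of cubes of side $s$, shifted by $\frac{is}{D+1}(1,\dots,1)$ for $i=0,\dots,D$. For a cube $c$ in any of these grids, let $\psi_c(p)$ be the $\ell_\infty$ distance from $p$ to the complement of $c$. Each coordinate of $p$ is closer than $s/(2D+2)$ to a grid hyperplane for at most one shift. So $\psi_c(p)\ge s/(2D+2)$ for some $c$. Put $\chi_c=\psi_c/\sum_{c'}\psi_{c'}$. These functions sum to $1$, at most $D+1$ of them are nonzero at any point, and
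\begin{equation}\label{eq:cutoff}
\sum_c|\chi_c(p)-\chi_c(p')|\le8(D+1)^2\,\|p-p'\|/s .
\end{equation}
\emph{Level} $j$ consists of these cutoffs with $s=2^{-j}$, for $0\le j\le J$. Level $-1$ consists of the constant function $1$.

Set $\nu=(J+1)(D+1)^2+1$ and $\Lambda=2\nu\omega$. Start with $E_0=I$, and for $t=1,\dots,T$ do the following.
\begin{enumerate}
\item Draw an $N\times r$ matrix $G$ with independent $\mathcal N(0,1/r)$ entries, and compute $\tF=E_{t-1}G$.
\item Map each block $u$ to the point $p_u=(\tF_u^\T\tF_u)^{1/2}/\|\tF_u\|\in\R^{D}$. If $\tF_u=0$, put $p_u=0$.
\item For each $j$ and each pair $\sigma=(c,c')$ of cutoffs from levels $j$ and $j-1$, put $\theta_\sigma(u)=\chi_c(p_u)\chi_{c'}(p_u)$. If $\theta_\sigma\not\equiv0$, form the subspace
\[
S_\sigma=\{(\theta_\sigma(u)\tF_uw)_u:w\in\R^r\}.
\]
Also include, for each block, the subspace of vectors supported on that block.
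\item Let $\Pi_\sigma$ be the $Q$-orthogonal projection onto $S_\sigma$. Put $A_t=\Lambda^{-1}\sum_\sigma\Pi_\sigma$ and $E_t=(I-A_t)E_{t-1}$.
\end{enumerate}
The operators $E_t$ are kept as products. Each block meets the support of at most $\nu$ subspaces of a round.

\subsection{Stable Decomposition of the Error}

Fix a round and let $F=E_{t-1}$. For any two blocks, the rows of $F$ in those blocks span a space of dimension at most $2d$. By the standard bounds on the singular values of Gaussian matrices, with probability $1-\epsilon/T$ every vector $y$ in every such space satisfies
\begin{equation}\label{eq:sketch}
\tfrac12|y|\le|yG|\le\tfrac32|y| .
\end{equation}
We assume this event. It implies $H(\tF)\le\frac94H(F)$, because each term of $H$ involves at most two blocks.

\begin{lemma}\label{lem:stable}
We can write $F=\sum_\sigma X^\sigma$, with the columns of $X^\sigma$ in $S_\sigma$, so that
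\[
\sum_\sigma Q(X^\sigma)\le\beta\,Q(F),\qquad\beta=O(\omega r^{10}(J+1)).
\]
\end{lemma}
\begin{proof}
In each cube $c$ that contains some point $p_u$, choose one such block as the \emph{center}. Let $P_c$ be the orthogonal projection of $\R^r$ onto the row space of $\tF$ at the center. At level $-1$ put $P_c=0$. If $v$ is the center then $p_v(I-P_c)=0$. A cube of side $s$ has diameter $rs$. So whenever $p_u\in c$,
\begin{equation}\label{eq:coherent}
\|\tF_u(I-P_c)\|=\|\tF_u\|\,\|(p_u-p_v)(I-P_c)\|\le rs\|\tF_u\| .
\end{equation}
The final bound also holds at level $-1$, with $s=2$.

By \eqref{eq:sketch}, the map $y\mapsto yG$ has an inverse of operator norm at most $2$ on the span of the rows of $F$ at any two blocks. We call this inverse the \emph{lift}. A vector in the row space of $\tF$ at one block has the same lift in every pair containing that block. Define
\[
F^j_u=\sum_{c\text{ at level }j}\chi_c(p_u)\,\mathrm{lift}(\tF_uP_c),\qquad F^{-1}=0 .
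\]
For $\sigma=(c,c')$ let $\Delta_\sigma=P_c-P_{c'}$ and $Y^\sigma_u=\theta_\sigma(u)\tF_u\Delta_\sigma$. Let $X^\sigma$ be the lift of $Y^\sigma$ for the pair of centers of $c$ and $c'$. It equals $Y^\sigma$ times one matrix of operator norm at most $2$. So its columns lie in $S_\sigma$, and $Q(X^\sigma)\le4\omega H(Y^\sigma)$. The cutoffs at each level sum to $1$, so the $X^\sigma$ of level $j$ add up to $F^j-F^{j-1}$.

We bound $\sum_\sigma H(Y^\sigma)$ at one level, term by term. Since $\sum_\sigma\theta_\sigma=1$ and $\Delta_\sigma$ has operator norm at most $1$, a one-block term contributes at most its value at $\tF$.

For an edge $e=(u,v)$, put
\[
M_u=a_e\tF_u,\quad M_v=b_eO_e\tF_v,\quad\rho=\|M_u-M_v\|,\quad M=\max\{\|M_u\|,\|M_v\|\}.
\]
We may assume $M>0$. The points $p_u$ and $p_v$ are unchanged if $\tF_u$ and $\tF_v$ are replaced by $M_u$ and $M_v$. The Araki--Yamagami inequality \cite{AY} states that $\|(X^\T X)^{1/2}-(Y^\T Y)^{1/2}\|\le\sqrt2\|X-Y\|$. Applied to the normalized matrices, it gives
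\[
\|p_u-p_v\|\le2\sqrt2\,\rho/M .
\]
This is also clear if one of $M_u,M_v$ is zero.

Fix $\sigma$, and say $\theta_\sigma(u)\ge\theta_\sigma(v)$. Then
\[
\theta_\sigma(u)M_u\Delta_\sigma-\theta_\sigma(v)M_v\Delta_\sigma
=\theta_\sigma(v)(M_u-M_v)\Delta_\sigma+(\theta_\sigma(u)-\theta_\sigma(v))M_u\Delta_\sigma .
\]
If $\theta_\sigma(u)>0$, then \eqref{eq:coherent} at the two levels gives $\|M_u\Delta_\sigma\|\le3rsM$. By \eqref{eq:cutoff}, the norms of these differences sum over $\sigma$ to at most
\[
\rho+3rsM\cdot O(r^4)\,\|p_u-p_v\|/s=O(r^5)\rho .
\]
Their squares therefore sum to $O(r^{10})\rho^2$. Thus each level contributes $O(\omega r^{10})H(\tF)=O(\omega r^{10})Q(F)$.

Finally, assign the remainder $F_u-F^J_u$ to the subspace of block $u$. It is a convex combination of lifts of the matrices $\tF_u(I-P_c)$, so its norm is at most $2r2^{-J}\|\tF_u\|\le3r2^{-J}\|F_u\|$. Since $I/\kappa\pleq Q\pleq I$, these pieces contribute at most $9r^24^{-J}\kappa\,Q(F)\le9r^2Q(F)$.
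\end{proof}

\subsection{Convergence}

Inner products, norms of vectors and the order on operators in this subsection are those defined by $Q$.

Let $x_\sigma\in S_\sigma$. Each term of $H$ sees at most $2\nu$ of these vectors, so
\[
Q\Bigl(\sum_\sigma x_\sigma\Bigr)\le2\nu\omega\sum_\sigma H(x_\sigma)\le\Lambda\sum_\sigma Q(x_\sigma).
\]
Taking $x_\sigma=\Pi_\sigma x$ and using Cauchy--Schwarz gives $0\pleq A_t\pleq I$.

In the other direction, Lemma~\ref{lem:stable} gives
\[
Q(F)=\sum_\sigma\langle X^\sigma,\Pi_\sigma F\rangle\le\bigl(\beta Q(F)\bigr)^{1/2}\Bigl(\sum_\sigma Q(\Pi_\sigma F)\Bigr)^{1/2}.
\]
So $\langle F,A_tF\rangle\ge Q(F)/(\beta\Lambda)$, and
\[
Q(E_t)\le Q(F)-\langle F,A_tF\rangle\le\Bigl(1-\frac1{\beta\Lambda}\Bigr)Q(E_{t-1}).
\]
Take $T=\lceil\beta\Lambda\ln(4N\kappa)\rceil$. Since $Q(E_0)\le N$, we get $Q(E_T)\le1/(4\kappa)$. Hence $\|E_Tx\|_Q\le\frac12\|x\|_Q$ for all $x$.

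We now pass from this product to a sum. Let $x_t=E_tx$. As above, $\langle x_{t-1},A_tx_{t-1}\rangle\le Q(x_{t-1})-Q(x_t)$, and these quantities sum to at most $Q(x)$. By Cauchy--Schwarz,
\[
\tfrac12Q(x)\le\langle x,x-x_T\rangle=\sum_t\langle x,A_tx_{t-1}\rangle\le\Bigl(\sum_t\langle x,A_tx\rangle\Bigr)^{1/2}Q(x)^{1/2}.
\]
Therefore $\frac14I\pleq\sum_tA_t\pleq TI$.

Let the columns of $Z$ be $Q$-orthonormal bases of all the subspaces from all rounds, divided by $\sqrt\Lambda$. Then $\sum_tA_t=ZZ^\T Q$, which gives the approximation claimed in Theorem~\ref{thm:factor}. Each row of $Z$ has $O(T\nu r)$ nonzeros.

In each round we group the blocks by cube through sorting. We compute the Gram matrices of the subspaces with $O(m\nu r^2)$ operations, and we factor matrices of size $O(r)$. Computing $\tF$ takes at most $T$ applications of the $A_t$ to $r$ vectors. So the work is $\tO(m\poly(\omega))$ and the depth is $\tO(\poly(\omega))$.

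\subsection{Sampling}

Richardson iteration preconditioned by $ZZ^\T/T$ gives, in $O(T\log(1/\epsilon'))$ steps, a symmetric linear operator between $(1-\epsilon')Q^{-1}$ and $Q^{-1}$. We use it for the mean $Q^{-1}h$.

For the fluctuation we use a quadrature formula, as in \cite{HHT}:
\[
\lambda^{-1/2}=\frac2\pi\int_{-\infty}^\infty\frac{e^y\,dy}{\lambda+e^{2y}} .
\]
The integrand is a multiple of a translate of $1/\cosh y$. By Poisson summation, the trapezoid rule with step $\tau$ has relative error $O(e^{-\pi^2/\tau})$. Truncating it to $|y|=O(\log(\kappa/\epsilon'))$ gives $O(\log^2(\kappa/\epsilon'))$ positive pairs $(a_i,t_i)$ such that $\sum_ia_i/(\lambda+t_i)$ approximates $\lambda^{-1/2}$ on $[1/\kappa,1]$ with relative error $\epsilon'$.

Each $Q+t_iI$ is $\omega$-close and has condition number at most $\kappa$, so the construction applies to it. Adding the resulting solvers with weights $a_i$ gives an operator $S$ with $\|Q^{1/2}S-I\|_2=O(\epsilon'\sqrt\kappa)$. We draw $g\sim\mathcal N(0,I_N)$ and output the approximate mean plus $Sg$. Take $\epsilon'=\epsilon/\poly(N\kappa)$, and reduce the failure probability of each construction to $\epsilon'$. The output is then within total variation distance $\epsilon$ of the target. This completes the proof of Theorem~\ref{thm:factor}.

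\appendix

\section{Reduction from General Linear Systems}\label{app:hard}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $Ax=b$ be an input to a general solver, with $b\neq0$. We first rewrite it with additions only. For each unknown $x_j$, introduce the variables $2^ix_j$ for $i\le\log_2\kappa$ by repeated doubling. For each equation, add up the positive terms and the negative terms in two binary trees, following the binary expansions of the coefficients. One extra variable, fixed to zero, represents empty sums.

This gives a square system $Mt=c$ of size $O(m\log\kappa)$, which can be built in polylogarithmic depth. It has one row $t_u-t_v-t_w=0$ for each addition, one row $t_0=0$, and one row $t_u-t_v=b_i$ for each equation.

We claim that $\|M^{-1}\|\le\poly(\kappa)$. Take an arbitrary right-hand side $c'$. Forward substitution writes each variable as its intended linear function of $x$, plus an error of size at most $\poly(\kappa)|c'|$. The last group of rows then bounds $|Ax|$ by $\poly(\kappa)|c'|$. This bounds $x$, and hence all of $t$.

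Let $R_{U,W}$ be definable, and fix a unit vector $e\in U\cap W^\perp$. Give each variable a site, and write its spin as $x_u=t_ue+x_u^\perp$ with $x_u^\perp\perp e$. Represent the three kinds of rows by the members
\[
3\dist^2\bigl((x_u,x_v,x_w),R_{U,W}\bigr),\qquad|x_0|^2,\qquad|x_u-x_v|^2 .
\]
Each of these is the square of the left side of its row, plus a form in the variables $x^\perp$ alone. Add them up, and add $\zeta\sum_u|x_u|^2$. The result is a member
\[
Q=(M^\T M+\zeta I)\oplus Q^\perp,\qquad \zeta I\pleq Q^\perp,
\]
with $O(m\log\kappa)$ nonzeros and condition number at most $\poly(\kappa)/\zeta$.

Let $h=\lambda M^\T c$ in the coordinates $t$, and let $h$ be zero elsewhere. Then $h^\T Q^{-1}h\le\lambda^2|b|^2$. In an exact sample, the vector $t/\lambda$ has mean within $\zeta\|M^{-1}\|^3|b|$ of $M^{-1}c$, and covariance at most $\lambda^{-2}\|M^{-1}\|^2I$. Choose $1/\zeta$ and $\lambda|b|$ to be large enough powers of $\kappa$. Then $|t/\lambda-M^{-1}c|\le|b|/\kappa$ with probability at least $0.9$. One call to the sampler with $\epsilon=0.1$ therefore solves the system with probability at least $0.8$.
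\end{proof}

\section{Closure Properties of Block H-Forms}\label{app:closed}

\begin{proof}[Proof of Lemma~\ref{lem:closed}]
The three operations preserve inequalities between forms. For limits, we pass to a subsequence along which the approximating forms converge. So it suffices to show that block H-forms are closed under the operations.

Nonnegative combinations are clear, since an edge whose two ends are identified becomes a one-block form. For limits, note that the cone of block H-forms on fixed blocks is generated by a compact set of forms of trace one, and so it is closed.

For minimization, we eliminate one block $u$ at a time; compare the closure of block diagonally dominant matrices under Schur complements in \cite{KLPSS}. The terms involving $u$ can be written as
\[
P(x_u)+\sum_ea_e^2|x_u-y_e|^2,
\]
where each $y_e$ is a scaled isometry applied to another block. If there are no edges, the minimum is zero. Otherwise let $w=\sum_ea_e^2$ and $K=w(wI+P)^{-1}$. The minimum over $x_u$ is
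\[
\sum_{e,f}\frac{a_e^2a_f^2}{2w}\Bigl(|y_e|^2+|y_f|^2-2\langle y_e,Ky_f\rangle\Bigr).
\]
The matrix $K$ is a contraction, so it is a convex combination of orthogonal matrices $O$. Each summand is therefore a nonnegative combination of forms $|y_e-Oy_f|^2$, which are edges or one-block forms.
\end{proof}

\end{document}
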